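\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Ou}{\breve{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
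\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Ver}{\mathsf{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\title[Hodge numbers modulo powers of $p$]{Hodge numbers of $p$-adic varieties are not determined modulo any power of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $N$, we construct smooth projective threefolds over a $p$-adic ring of integers which coincide modulo $p^N$ and whose generic fibers have different Hodge numbers. More precisely, over the ring of integers of every ramified finite extension of $\Q_p$ there are such threefolds coinciding modulo the square root of the different. It follows that, for $p\geq 5$, special fibers determine the Hodge numbers of threefolds exactly when the base is unramified. The examples are cut out of abelian schemes over a Picard modular surface, and the congruences come from matrix factorizations of the Eisenstein polynomial.
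\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cX$ be a smooth projective scheme over the ring of integers $\cO_K$ of a finite extension of $\Q_p$. How much of $\cX$ must one see in order to know the Hodge numbers of its generic fiber $X$?

The special fiber $\cX_0$ determines the Betti numbers of $X$ and the Euler characteristics $\chi(\Omega^i_X)$, and this is enough for curves and surfaces. If $K$ is unramified, then $\cX_0$ determines the Hodge numbers of degree at most $p-2$, by the work of Fontaine--Messing and Kato \cite{FM87,K87}; see \cite[Corollary 3.13]{Li22}. Li \cite[Theorem 1.1]{Li22} gave a ramified version. Write $\cO_K=\mathfrak{S}/(E)$ for the Breuil--Kisin presentation and $e$ for the ramification index. If $(\dim X+1)e<p-1$, and if $\cX$ lifts to $\mathfrak{S}/(E^2)$, then the Hodge numbers of $X$ equal certain invariants of $\cX_0$. In the other direction, Li \cite{Li18} found two threefolds over a base containing $\zeta_p$ with the same special fiber and different Hodge numbers. For arbitrary $K$, Yang \cite{Yan26} has recently bounded the Hodge polygon of $X$ from below by the Hodge--Witt polygon of $\cX_0$.

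These results leave room for two general answers. First, the special fiber might suffice whenever $e$ is small compared to $p$, with no lifting hypothesis. Second, for arbitrary $e$ it might suffice to know $\cX$ modulo $p^N$, for some $N$ depending only on $p$ and the dimension. The second possibility is suggested by crystalline cohomology: for $N\geq2$, the reduction modulo $p^N$ determines the entire $\cO_K$-module $H^*_{\mathrm{dR}}(\cX/\cO_K)$ \cite[\S7]{BO78}, as well as the Hodge-filtered de Rham complex modulo $p^N$.

We show that both fail, already in dimension three.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be a ramified finite extension of $\Q_p$, with uniformizer $\pi$ and different $(\pi^d)$, and put $m=\lceil d/2\rceil$. For every $c\geq 2$ there are smooth projective $\cO_K$-schemes $\cX_1,\dots,\cX_c$ of relative dimension $3$, with geometrically connected fibers and ample canonical bundles, such that
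\begin{enumerate}
\item they are closed subschemes of one projective space over $\cO_K$ and have the same reduction modulo $\pi^m$; and
\item the numbers $h^{2,0}(X_1),\dots,h^{2,0}(X_c)$ are pairwise distinct.
\end{enumerate}
\end{theorem}

For $K=\Q_p(p^{1/e})$ with $e=p^{2N-1}$ we have $d=2Ne-1$, so $(\pi^m)=(p^N)$. This gives the assertion of the title.

\begin{corollary}\label{pN}
For every prime $p$ and every $N\geq1$, there are smooth projective relative threefolds over a $p$-adic ring of integers which are isomorphic modulo $p^N$ and whose generic fibers have different Hodge numbers.
\end{corollary}

Since $m\geq1$ for every ramified $K$, the theorem also settles the original question about special fibers for threefolds.

\begin{corollary}\label{dichotomy}
Let $p\geq5$. The special fiber determines the Hodge numbers of the generic fiber, among smooth projective relative threefolds over $\cO_K$, if and only if $K$ is unramified over $\Q_p$.
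\end{corollary}

In particular, for no ramified $K$ with $4e<p-1$ can the lifting hypothesis be dropped from the numerical conclusion of Li's theorem. The example in \cite[\S4]{Li22} showed, for $e=2$, that it cannot be dropped from the accompanying degeneration statement. In Corollary~\ref{linear} we determine, in every dimension, which linear combinations of Hodge numbers are known modulo $\pi^m$: they are the combinations of the Betti numbers and the $\chi(\Omega^i)$.

The proof has three steps. In Section~\ref{lattices} we construct two matrices over $\cO_K$ which satisfy the Eisenstein equation of $\pi$ and are congruent modulo $\pi^m$, but in which $\pi$ occurs as an eigenvalue with different multiplicities. This is the main new point. In Section~\ref{groups} we realize them as the Lie algebras of two congruent $p$-divisible groups with $\cO_K$-action. In Section~\ref{geometry} we insert these groups into abelian schemes over a compact Picard modular surface. The monodromy of that surface separates the eigenvalues, and this turns the multiplicities into Hodge numbers of the total space.

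The idea of using two actions which have the same reduction but different eigenvalues on differential forms is taken from \cite{Li18}, where a group of order $p$ acts. That different signatures meet in characteristic $p$ at a ramified prime is familiar from the theory of local models \cite{PR03}. Our Shimura surface is a variant of those in \cite{HT01}. Other borrowed ideas are credited where they are used.

We prove nothing new for unramified $K$. We also do not know whether the exponent $m$ is optimal for varieties; for tame $K$ it is optimal in the first step of the proof (Remark~\ref{sharp}).

\section{Preliminaries on congruent lattices}\label{lattices}

\begin{notation}
From now on $K$, $\pi$, $d$ and $m$ are as in Theorem~\ref{main}, and $\varpi=\pi^m$. The residue field is $\kappa=\mathbb{F}_q$ with $q=p^f$, and $\W=\W(\kappa)\subset\cO_K$. Let $E\in\W[t]$ be the minimal polynomial of $\pi$, of degree $e\geq2$. Let $\Ob$ be the valuation ring of an algebraic closure $\overline K$, with valuation normalized by $v(\pi)=1$. Thus $d=v(E'(\pi))$.
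\end{notation}

\begin{definition}
Let $R$ be $\Ob$ or the ring of integers of a finite extension of $K$ in $\overline K$. A \emph{lattice over $R$} is a module $L$ over $\cO_K\otimes_{\W}R=R[t]/(E)$ which is finite free over $R$. For a root $\alpha$ of $E$, let $a_L(\alpha)$ be the multiplicity of $\alpha$ as an eigenvalue of $t$ on $L\otimes_R\overline K$. We call $L$ \emph{balanced} if $a_L(\alpha)$ is independent of $\alpha$.
\end{definition}

The goal of this section is the following statement. It does not depend on the choice of $\pi$, because $a_L(\pi)$ is the dimension of the subspace of $L[1/p]$ on which the two actions of $\cO_K$ agree.

\begin{theorem}\label{lattice theorem}
There are lattices $L,L'$ over $\cO_K$ such that $L/\varpi\simeq L'/\varpi$ as $\cO_K[t]$-modules and $a_L(\pi)\neq a_{L'}(\pi)$.
\end{theorem}

\begin{example}\label{even}
Suppose that $e$ is even and prime to $p$. Then $d=e-1$ and $m=e/2$, and we can choose $\pi$ so that $E=t^e-\pi^e$. The lattices $\cO_K[t]/(t^m-\pi^m)$ and $\cO_K[t]/(t^m+\pi^m)$ have the required properties.
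\end{example}

In general we shall start from two different roots of $E$, which may be far from congruent, and make up the difference by adding balanced lattices. For a square matrix $A$ of size $n$ over $\Ob$, let $M(A)$ denote $\Ob^n$ with $t$ acting by $A$. We do not require $E(A)=0$.

\begin{definition}
We write $A\sim A'$ if there are balanced lattices $B,B'$ over $\Ob$ and an isomorphism of $\Ob[t]$-modules
\[
(M(A)\oplus B)/\varpi\simeq(M(A')\oplus B')/\varpi.
\]
\end{definition}

Direct sums of balanced lattices are balanced, so this is an equivalence relation. It holds whenever $A\equiv A'\pmod\varpi$. The next lemma shows that it also tolerates small denominators in a change of basis. We obtain the necessary lattices from matrix factorizations of $E$, in the sense of Eisenbud \cite{Eis80}.

\begin{lemma}\label{absorb}
Let $A,A',D$ be $n\times n$ matrices over $\Ob$ with $DA=A'D$ and $\det D\neq0$. Let $\eta\in\Ob$ be nonzero. Assume that $\eta D^{-1}$ has entries in $\Ob$ and that $E(A)\equiv0\pmod{\eta\varpi^2}$. Then $A\sim A'$.
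\end{lemma}

\begin{proof}
Define a polynomial $Q$ in $t$ and $A$ by $(t-A)Q=E(t)-E(A)$. It is monic of degree $e-1$ in $t$. Define $Q'=DQD^{-1}$; this is the same polynomial in $t$ and $A'$. Consider the matrices
\[
P_D=\begin{pmatrix}t-A'&\varpi D\\-\varpi^{-1}E(A)D^{-1}&Q\end{pmatrix},
\qquad
P_D^*=\begin{pmatrix}Q'&-\varpi D\\\varpi^{-1}E(A)D^{-1}&t-A\end{pmatrix}.
\]
By our assumptions they have entries in $\Ob[t]$, and their off-diagonal blocks are divisible by $\varpi$. Let $P_1,P_1^*$ be the matrices obtained in the same way from the triple $(A,A,1)$. Their blocks commute with each other, so $P_1P_1^*=E$ and $\det P_1=E^n$. Conjugation by $\mathrm{diag}(D,1)$ carries $P_1,P_1^*$ to $P_D,P_D^*$. Hence
\[
P_DP_D^*=E,\qquad\det P_D=E^n.
\]

Let $B_D$ be the cokernel of $P_D$ on $\Ob[t]^{2n}$. It is killed by $E$. Put $d_i=1$ for $i\leq n$ and $d_i=e-1$ for $i>n$. Then $P_D$ is the sum of $\mathrm{diag}(t^{d_i})$ and a matrix whose $i$-th row has entries of degree less than $d_i$. So $B_D$ is free over $\Ob$ on the elements $t^j\mathbf{e}_i$ with $0\leq j<d_i$, where the $\mathbf{e}_i$ are the standard generators. The characteristic polynomial of $t$ on $B_D$ generates the Fitting ideal, so it is $E^n$. Thus $B_D$ is a balanced lattice. The same holds for $B_1=\coker P_1$.

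Put $C=\coker(Q)/\varpi$. Since $P_D$ and $P_1$ are block diagonal modulo $\varpi$, we have
\[
B_D/\varpi\simeq M(A')/\varpi\oplus C,\qquad B_1/\varpi\simeq M(A)/\varpi\oplus C.
\]
Therefore $(M(A)\oplus B_D)/\varpi\simeq(M(A')\oplus B_1)/\varpi$.
\end{proof}

\begin{proposition}\label{two roots}
Let $\pi'\neq\pi$ be a root of $E$ for which $\beta=v(\pi'-\pi)$ is largest. If $2m<d+\beta$, then the scalar matrices $\pi\cdot1_n$ and $\pi'\cdot1_n$ satisfy $\pi\cdot1_n\sim\pi'\cdot1_n$ for some $n\geq1$.
\end{proposition}

\begin{proof}
For $\theta\in\Ob$, the minimal valuation of a coefficient of $E(\pi+\theta s)\in\Ob[s]$ is
\[
v(\theta)+\sum_{E(\alpha)=0,\ \alpha\neq\pi}\min\{v(\theta),v(\pi-\alpha)\}.
\]
This is a continuous function of $v(\theta)$, with value $\beta+d>2m$ at $v(\theta)=\beta$. We may therefore choose $\theta$ with $0<v(\theta)<\beta$, and $\eta\neq0$ with $v(\eta)>0$, such that
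\begin{equation}\label{disc}
E(\pi+\theta s)\in\eta\varpi^2\,\Ob[s].
\end{equation}
Put $\delta=(\pi'-\pi)/\theta$, so that $v(\delta)>0$.

We claim that $\pi+\theta Z\sim\pi+\theta Z'$ whenever $Z,Z'$ are matrices over $\Ob$ which are conjugate over $\overline K$. Indeed, they are the matrices of one endomorphism of a $\overline K$-vector space on two stable finite free $\Ob$-submodules $M,M'$ of full rank. After scaling, $M'\subset M$. The modules $M_j=M'+\eta^jM$ are stable, and they are free since $\Ob$ is a valuation ring. They satisfy
\[
M_0=M,\qquad \eta M_j\subset M_{j+1}\subset M_j,\qquad M_j=M'\text{ for }j\gg0.
\]
By \eqref{disc}, Lemma~\ref{absorb} applies to each inclusion $M_{j+1}\subset M_j$. This proves the claim.

Now let $n$ be a power of $p$ so large that $(s-\delta)^n\equiv s^n\pmod\varpi$. Let $J$ and $J'$ be the companion matrices of $s^n$ and $(s-\delta)^n$. In the sequence
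\[
0,\qquad\varpi J,\qquad J,\qquad J',\qquad\delta+\varpi J,\qquad\delta\cdot1_n,
\]
the first, third and fifth steps are congruences modulo $\varpi$. The second and fourth are conjugations over $\overline K$, as each compares two matrices with a single Jordan block and the same eigenvalue. Hence $\pi\cdot1_n\sim(\pi+\theta\delta)\cdot1_n=\pi'\cdot1_n$.
\end{proof}

The last paragraph is modeled on Almkvist's theorem that the $K$-theory class of an endomorphism is given by its characteristic polynomial \cite{Alm74}. Changing a basis in many small steps is reminiscent of Berg's technique in operator theory \cite{Ber75}.

\begin{proof}[Proof of Theorem~\ref{lattice theorem}]
Since $d$ is the sum of the $e-1$ numbers $v(\pi-\alpha)$, we have $\beta\geq d/(e-1)$. If $p\mid e$, then $d\geq e$, so $2m\leq d+1<d+\beta$. If $p\nmid e$ and $e$ is odd, then $2m=d<d+\beta$. The remaining case is Example~\ref{even}. So we may assume that Proposition~\ref{two roots} applies.

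It gives lattices $L=M(\pi\cdot1_n)\oplus B$ and $L'=M(\pi'\cdot1_n)\oplus B'$ over $\Ob$ which are isomorphic modulo $\varpi$. The balanced lattices $B,B'$ have the same rank, so $a_L(\pi)-a_{L'}(\pi)=n$. The lattices and the isomorphism are defined over the integers of a finite extension $K_1/K$. Restrict scalars to $\cO_K$. Since $\pi\in K$, this multiplies both multiplicities of $\pi$ by $[K_1:K]$.
\end{proof}

\begin{remark}\label{sharp}
By Maranda's theorem \cite[Theorem 30.14]{CR81}, lattices over $\cO_K$ which are congruent to sufficiently high order are isomorphic. When $p\nmid e$, the exponent $m=\lfloor e/2\rfloor$ in Theorem~\ref{lattice theorem} is the largest possible. To see this, take $E=t^e-\pi^e$, and let $A\equiv A'\pmod{\pi^{m+1}}$ be matrices killed by $E$. Put $A_s=A+s(A'-A)$. Modulo $\pi^{2m+2}$, the matrix $E(A_s)$ is of degree at most one in $s$. It vanishes at $s=0$ and $s=1$, so it is zero modulo $\pi^{2m+2}$. As $2m+2>e$, for each $s\in\Ob$ the eigenvalues of $A_s/\pi$ are integral and reduce to $e$-th roots of unity. The characteristic polynomial of $A_s/\pi$ therefore has coefficients in $\Ob[s]$, and its reduction takes only finitely many values as $s$ varies. So this reduction is constant, and $A,A'$ have the same eigenvalue multiplicities.
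\end{remark}

\section{From lattices to $p$-divisible groups}\label{groups}

\subsection{Notations and Setup}

Let $\Ou$ be the ring of integers of the completed maximal unramified extension of $K$. Let $k$ be its residue field and $R_j=\Ou/\pi^j$. By an \emph{$\cO_K$-group} we mean a $p$-divisible group with an action of $\cO_K$. If $L$ is a lattice over $\cO_K$, we regard $L\otimes_{\cO_K}R_j$ as a module over $\cO_K\otimes_{\Z_p}R_j$ through the quotient $\cO_K\otimes_{\W}R_j=R_j[t]/(E)$.

We use covariant Dieudonn\'e modules, so that the Lie algebra is $M/\Ver M$. The module of an $\cO_K$-group over $k$ decomposes as $M=\bigoplus_{i\in\Z/f}M_i$, where $\W$ acts on $M_i$ through the $i$-th power of Frobenius. Each $M_i$ is free over a discrete valuation ring with uniformizer $\pi$, which for $i=0$ is $\Ou$. As $\Ver$ maps $M_i$ into $M_{i-1}$ with cokernel of finite length, the ranks agree. Hence $M$ is free over $\cO_K\otimes_{\Z_p}\W(k)$. If its rank is $n$, the group has height $nef$.

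Let $\GG$ be the reduction to $k$ of a Lubin--Tate group for $K$. It has height $ef$ and dimension one, and $\cO_K$ acts on its Lie algebra through $\kappa\subset k$.

\begin{lemma}\label{LT}
Let $G$ be an $\cO_K$-group over $k$ of height $nef$ and dimension $n$, such that $\cO_K$ acts on $\Lie G$ through $\kappa\subset k$. Then $G\simeq\GG^n$. Its group of $\cO_K$-linear automorphisms is $\GL_n(\cO_K)$.
\end{lemma}

\begin{proof}
The hypotheses say that $\Ver M_{i+1}=M_i$ for $i\neq0$ and that $\Ver M_1=\pi M_0$. Thus $M$ is determined by $M_0$ together with the semilinear bijection $\pi^{-1}\Ver^f$. By Lang's theorem, $M_0$ has a basis fixed by this bijection, and the fixed vectors form the $\cO_K$-span of that basis. Both assertions follow.
\end{proof}

\subsection{Prescribing the Lie algebra}

\begin{proposition}\label{prescribe}
Let $L,L'$ be lattices of rank $r\geq1$ over $\cO_K$ with $L/\varpi\simeq L'/\varpi$. There are compatible systems $(G_j)_{j\geq1}$ and $(G'_j)_{j\geq1}$ of $\cO_K$-groups over the rings $R_j$ such that
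\begin{enumerate}
\item $G_j=G'_j$ for $j\leq m$;
\item $G_1$ is $\cO_K$-linearly isogenous to $\GG^r$; and
\item $\Lie G_j\simeq L\otimes R_j$ and $\Lie G'_j\simeq L'\otimes R_j$ as $\cO_K\otimes R_j$-modules, compatibly in $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L\otimes k=\bigoplus_{i\in\Z/r}k[t]/(t^{\mu_i})$, with $0\leq\mu_i\leq e$ and $\sum\mu_i=r$. Let $M$ be the Dieudonn\'e module of $\GG^r$. By Lang's theorem applied to a permutation matrix, $M_0$ has a basis $(y_i)_{i\in\Z/r}$ with $\Ver^fy_i=\pi y_{i+1}$. Choose integers $b_i$ with $1+b_i-b_{i+1}=\mu_i$, which is possible because $\sum\mu_i=r$. The vectors $z_i=\pi^{b_i}y_i$ satisfy $\Ver^fz_i=\pi^{\mu_i}z_{i+1}$. Let $M'_0$ be their $\Ou$-span, and put $M'=\bigoplus_{i=0}^{f-1}\Ver^iM'_0$. Then $pM'\subset\Ver M'\subset M'$ and
\[
M'/\Ver M'=M'_0/\Ver^fM'_0\simeq L\otimes k.
\]
We let $G_1$ be the $\cO_K$-group with Dieudonn\'e module $M'$.

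Suppose that $G_j$ and an isomorphism $\Lie G_j\simeq L\otimes R_j$ have been constructed. Give the square-zero kernel of $R_{j+1}\to R_j$ its trivial divided powers, which are nilpotent. Let $\mathbb{D}$ be the value on $R_{j+1}$ of the covariant crystal of $G_j$. It is free over $R_{j+1}$, and $\mathbb{D}\otimes k=M'/p$ is free over $\cO_K\otimes k$. By Nakayama's lemma and a comparison of ranks, $\mathbb{D}$ is free over $\cO_K\otimes R_{j+1}$. So the surjection $\mathbb{D}\to L\otimes R_j$ lifts to an $\cO_K\otimes R_{j+1}$-linear surjection
\[
\mathbb{D}\longrightarrow L\otimes R_{j+1}.
\]
Its kernel is an $\cO_K$-stable $R_{j+1}$-direct summand lifting the Hodge filtration. By Grothendieck--Messing theory \cite[V, Theorem 1.6]{Mes72}, it defines a lift $G_{j+1}$ with the required Lie algebra.

Finally $L\otimes R_m\simeq L'\otimes R_m$. So we may put $G'_j=G_j$ for $j\leq m$ and continue the induction from $j=m$ with $L'$ in place of $L$.
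\end{proof}

\subsection{Twists}

Let $T$ be a connected noetherian $R_j$-scheme, and let $\rho\colon\pi_1(T)\to\GL_n(\cO_K)$ be continuous. For an $\cO_K$-group $G$ over $R_j$, the group $\GL_n(\cO_K)$ acts on each $G^n[p^i]$ through a finite quotient. Twisting by $\rho$ therefore gives an $\cO_K$-group $G_\rho$ over $T$, a form of $G^n$. This construction is additive and functorial in $G$, and it commutes with base change.

The next lemma is an instance of the Frobenius descent used by Zink \cite{Zin01}.

\begin{lemma}\label{twist}
Let $T$ be a smooth connected $k$-variety. Let $G$ be an $\cO_K$-group over $T$ of height $nef$ and dimension $n$, such that $\cO_K$ acts on $\Lie G$ through $\kappa\subset k$. Then $G\simeq\GG_\rho$ for some continuous $\rho\colon\pi_1(T)\to\GL_n(\cO_K)$.
\end{lemma}

\begin{proof}
In characteristic $p$, a homomorphism of $p$-divisible groups which is zero on Lie algebras kills the kernel of the relative Frobenius $\mathrm{Fr}$, and so factors uniquely through $\mathrm{Fr}$. We claim that for $0\leq i\leq f$ we have $[\pi]=\alpha_i\circ\mathrm{Fr}^i$ with an $\cO_K$-linear map $\alpha_i\colon G^{(p^i)}\to G$. It suffices to check that $\Lie\alpha_i=0$ for $i<f$. For $i=0$ this is part of the hypothesis. For $0<i<f$, the ring $\W$ acts on the two Lie algebras through different embeddings $\kappa\to k$, and $\Lie\alpha_i$ commutes with this action. The claim follows.

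Both $[\pi]$ and $\mathrm{Fr}^f$ have degree $q^n$. So $\alpha_f\colon G^{(q)}\to G$ is an isomorphism. By \cite[Proposition 4.1.1]{Kat73}, the functor $-\otimes_{\mathbb{F}_q}\cO_T$ is a tensor equivalence from lisse $\mathbb{F}_q$-sheaves to vector bundles equipped with an isomorphism from their pullback by the $q$-power Frobenius. Apply this to the Hopf algebras of the $G[p^i]$, with their $\cO_K$-actions and transition maps. We find that the $G[p^i]$ become constant on finite \'etale covers, compatibly in $i$. Thus $G$ is the twist of a fiber $G_x$, with $x\in T(k)$, by a continuous $\cO_K$-linear action of $\pi_1(T,x)$. Now use Lemma~\ref{LT}.
\end{proof}

\section{Abelian schemes over a Picard modular surface}\label{geometry}

\subsection{The surface}

By weak approximation and Krasner's lemma, there is a totally real number field $F^+$ with $F^+\otimes\Q_p\simeq K\times\Q_p$. Let $g$ be its degree. Let $F$ be its compositum with an imaginary quadratic field in which $p$ splits. The primes of $F$ above $p$ are $\fp,\fq,\bar\fp,\bar\fq$, and we fix identifications $F_\fp=K$ and $F_\fq=\Q_p$.

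Fix a ring embedding $\Ou\subset\CC$. Through $F\otimes_\Q\CC=(F\otimes\Q_p)\otimes_{\Q_p}\CC$, each embedding $\sigma\colon F\to\CC$ belongs to one of the four primes. We single out
\[
\iota\colon F\subset F_\fp=K\subset\CC,\qquad\tau\colon F\subset F_\fq=\Q_p\subset\CC.
\]
Let $\Sigma$ be the set of embeddings other than $\tau$ and $\bar\tau$.

Let $\ell\neq p$ be a large prime, and let $\nu$ be an integer prime to $p$, to be chosen below. For an $\Ou$-scheme $T$, consider abelian schemes $A/T$ of relative dimension $3g$ with an action of $\cO_F$, a polarization of degree $\nu$ whose Rosati involution induces complex conjugation on $\cO_F$, and a full level $\ell$ structure. The action of $\cO_F\otimes\Z_p$ splits $\Lie A$ into four vector bundles. We impose the following condition:
\begin{equation}\label{signature}
\parbox{0.82\textwidth}{$(\Lie A)_\fq$ has rank $1$, while $(\Lie A)_\fp$ has rank $3$ and $\cO_K$ acts on it through the structure map $\cO_K\subset\Ou\to\cO_T$.}
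\end{equation}
These objects have a fine moduli scheme $\mathcal{M}$, which is finite over a Siegel moduli scheme and hence quasi-projective over $\Ou$; see \cite[Theorem 7.9]{MFK} and \cite[\S5]{Kot92}. Although $p$ ramifies in $F$, it has good reduction.

\begin{proposition}\label{surface}
The scheme $\mathcal{M}$ is smooth and projective of relative dimension $2$ over $\Ou$. It is nonempty for a suitable $\nu$.
\end{proposition}

\begin{proof}
We check the valuative criterion for properness. After a finite extension of the discrete valuation ring, the abelian variety has a semi-abelian model with an action of $\cO_F$. The Lie algebra of this model is free, so it still satisfies \eqref{signature}. Suppose that the geometric closed fiber, over a field $\Omega$, has a nonzero maximal torus. Its cocharacter group is a nonzero projective $\cO_F$-module. So the $\fp$-part of its Lie algebra is a nonzero free $\cO_K\otimes_{\Z_p}\Omega$-module. Since $K\neq\Q_p$, the ring $\cO_K$ does not act on such a module by scalars, contradicting \eqref{signature}. Thus the model is an abelian scheme, and the polarization and level structure extend.

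It now suffices to check smoothness at $k$-points. The polarization identifies $A[\bar\fp^\infty]$ and $A[\bar\fq^\infty]$ with the duals of $A[\fp^\infty]$ and $A[\fq^\infty]$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kat81}, deforming a point of $\mathcal{M}$ amounts to deforming the last two groups, subject to \eqref{signature}. The group $A[\fq^\infty]$ has height $3$ and dimension $1$, so its deformation space is formally smooth of relative dimension $2$. For $A[\fp^\infty]$, the value $\mathbb{D}$ of the crystal on an Artinian ring $R$ is free of rank $3$ over $\cO_K\otimes_{\Z_p}R$. Condition \eqref{signature} says exactly that the Hodge filtration is the kernel of $\mathbb{D}\to\mathbb{D}\otimes_{\cO_K\otimes R}R$. By Grothendieck--Messing theory, $A[\fp^\infty]$ therefore lifts uniquely along each square-zero extension.

To find a point, choose three CM types of $F$, each containing $\iota$ and no other embedding belonging to $\fp$, such that exactly one of them contains $\tau$. For each such type $\Phi$, choose a totally imaginary $\xi\in F$ with the signs that make $\mathrm{Tr}_{F/\Q}(\xi x\bar y)$ a rational Riemann form on $\CC^\Phi$. Let $\mathfrak{d}_F$ be the different of $F$. The primes above $p$ split in $F/F^+$, so there is a fractional ideal $\mathfrak{a}$ for which $\xi\mathfrak{d}_F\mathfrak{a}\bar{\mathfrak{a}}$ is integral and prime to $p$. Then $\CC^\Phi/\mathfrak{a}$ has a polarization of degree prime to $p$. The product of the three abelian varieties is a $\CC$-point of $\mathcal{M}$, if we take $\nu$ to be the degree of its polarization.
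\end{proof}

Let $S$ be a connected component of $\mathcal{M}$, let $\cA\to S$ be the universal abelian scheme, and put $S_j=S\otimes R_j$. Since $\Ou$ is strictly henselian, the fibers of $S$ are geometrically connected and $S$ has a section. Fix a section, and let $s\in S(\CC)$ be the resulting point. Write $\Gamma$ for the topological fundamental group of $(S(\CC),s)$, and decompose
\[
H^1(\cA_s,\CC)=\bigoplus_{\sigma\colon F\to\CC}U_\sigma
\]
under the action of $F$. Each $U_\sigma$ has dimension $3$. By \eqref{signature}, the space $U_\sigma$ is purely of type $(1,0)$ or purely of type $(0,1)$ for $\sigma\in\Sigma$, whereas both types occur in $U_\tau$ and in $U_{\bar\tau}$.

\begin{lemma}\label{monodromy}
The representations $U_\sigma$ of $\Gamma$ are irreducible and pairwise non-isomorphic. The space $(U_\sigma\otimes U_{\sigma'})^\Gamma$ vanishes unless $\sigma'=\bar\sigma$, in which case it is a line of type $(1,1)$.
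\end{lemma}

\begin{proof}
The polarization makes $V=H_1(\cA_s,\Q)$ a skew-hermitian space of dimension $3$ over $F$, which is indefinite at $\tau$. By complex uniformization \cite[\S8]{Kot92}, $S(\CC)$ is a quotient of the complex $2$-ball, and the image of $\Gamma$ is an arithmetic subgroup of $\mathrm{U}(V)$. The group $\Res_{F^+/\Q}\mathrm{SU}(V)$ is almost $\Q$-simple, and its group of real points is noncompact. By Borel's density theorem \cite{Bor66}, it is contained in the Zariski closure of the image of $\Gamma$. Over $\CC$ it becomes $\mathrm{SL}_3^g$, and the $U_\sigma$ are the standard representations of the factors and their duals. These are irreducible and pairwise non-isomorphic. Finally, the polarization is a nondegenerate invariant tensor of type $(1,1)$, and its components span the lines $(U_\sigma\otimes U_{\bar\sigma})^\Gamma$.
\end{proof}

\begin{remark}
This is the reason for using a surface. Over a Shimura curve the group would be $\mathrm{SL}_2$, which does not distinguish $U_\sigma$ from $U_{\bar\sigma}$.
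\end{remark}

\subsection{Changing the $p$-divisible group}

\begin{definition}
A projective abelian scheme $\cB\to S$ with an action of $\cO_F$ has \emph{multiplicity $r$} if $H^1(\cB_s,\Q)\simeq H^1(\cA_s,\Q)^r$ as $F[\Gamma]$-modules. In this case we put
\[
w_\sigma(\cB)=\tfrac13\dim H^{1,0}(\cB_s)_\sigma=\tfrac13\dim(\Lie\cB_s)_\sigma.
\]
\end{definition}

Complex conjugation shows that $w_\sigma(\cB)+w_{\bar\sigma}(\cB)=r$. Both $r$ and $w_\sigma$ are additive under fiber products over $S$.

\begin{proposition}\label{families}
Let $L,L'$ be lattices of rank $r\geq1$ over $\cO_K$ with $L/\varpi\simeq L'/\varpi$. There are abelian schemes $\cB,\cB'$ of multiplicity $r$ over $S$, with relatively ample line bundles, such that
\begin{enumerate}
\item their restrictions to $S_m$ are isomorphic, compatibly with the line bundles; and
\item $w_\iota(\cB)=a_L(\pi)$ and $w_\iota(\cB')=a_{L'}(\pi)$.
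\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{twist}, we have $\cA[\fp^\infty]|_{S_1}\simeq\GG_\rho$ for some $\rho\colon\pi_1(S_1)\to\GL_3(\cO_K)$. Since $\pi_1(S_1)=\pi_1(S_j)$, we may twist by $\rho$ over every $S_j$. Let $(G_j)$ and $(G'_j)$ be given by Proposition~\ref{prescribe}. On $S_j$ put
\[
\mathcal{G}_j=(G_j)_\rho\times(G_j)_\rho^\vee\times\cA^r[\fq^\infty]\times\cA^r[\bar\fq^\infty].
\]
The ring $\cO_F$ acts on the four factors through its completions at $\fp,\bar\fp,\fq,\bar\fq$. The group $\mathcal{G}_j$ has an alternating self-duality, which is tautological on the first two factors and comes from the polarization of $\cA^r$ on the last two.

We first work over $S_1$. An $\cO_K$-linear isogeny $\GG^r\to G_1$ induces an isogeny $\phi\colon\cA^r[\fp^\infty]\to(G_1)_\rho$. Hence we have a quasi-isogeny
\[
(\phi,(\phi^\vee)^{-1},1,1)\colon\cA^r[p^\infty]|_{S_1}\longrightarrow\mathcal{G}_1
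\]
which respects the actions and the self-dualities. Multiply it by a power of $p$ to get an isogeny, and divide $\cA^r|_{S_1}$ by the kernel. This gives an abelian scheme $\cB_1$ over $S_1$ with $\cO_F$-action and with $p$-divisible group $\mathcal{G}_1$. The displayed map is then induced by a $p$-power quasi-isogeny $\cA^r|_{S_1}\to\cB_1$. Transport the polarization of $\cA^r$ along it. The result is integral away from $p$ and an isomorphism on $p$-divisible groups, so it is a homomorphism $\cB_1\to\cB_1^\vee$. It is a polarization, since a positive multiple of it is one.

By the Serre--Tate theorem, the $\mathcal{G}_j$ define compatible polarized abelian schemes $(\cB_j,\lambda_j)$ over $S_j$ with $\cO_F$-action. The pullbacks of the Poincar\'e bundles along $(1,\lambda_j)$ are compatible and relatively ample. Since $S$ is projective over $\Ou$, Grothendieck's existence theorem algebraizes the $\cB_j$, together with their line bundles, group laws and actions. We obtain a projective group scheme $\cB\to S$. It is smooth with geometrically connected fibers along $S_1$, hence everywhere by properness. So it is an abelian scheme. We construct $\cB'$ from $(G'_j)$ in the same way, starting from the same $\cB_1$. Then (1) holds, because $G_j=G'_j$ for $j\leq m$.

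The rational $\ell$-adic Tate modules of $\cB$ and $\cA^r$ are $F$-linearly isomorphic over $S_1$. As $S$ is proper over $\Ou$, we have $\pi_1(S_1)=\pi_1(S)$, so they are isomorphic over $S$. Thus the $F[\Gamma]$-modules $H^1(\cB_s,\Q)$ and $H^1(\cA_s,\Q)^r$ become isomorphic after tensoring with $\Q_\ell$. By the Noether--Deuring theorem they are isomorphic, and $\cB$ has multiplicity $r$.

Along the chosen section of $S$ the twist by $\rho$ is trivial. So the $\fp$-part of the Lie algebra of $\cB$ along this section is $(L\otimes\Ou)^3$. After extending scalars to $\CC$, the $\iota$-eigenspace is the subspace where $t=\pi$. This gives $w_\iota(\cB)=a_L(\pi)$. The same arguments apply to $\cB'$.
\end{proof}

\subsection{Hodge numbers of the total spaces}

In this subsection, $h^{2,0}$ of a smooth projective $\Ou$-scheme means $h^{2,0}$ of its complex fiber. For abelian schemes $\cB,\mathcal{C}$ over $S$, each having some multiplicity, put
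\[
\langle\cB,\mathcal{C}\rangle=\sum_{\sigma\in\Sigma}w_\sigma(\cB)\,w_{\bar\sigma}(\mathcal{C}).
\]
This pairing is symmetric, and it is additive in each variable.

\begin{proposition}\label{hodge}
We have
\[
h^{2,0}(\cB\times_S\mathcal{C})=h^{2,0}(\cB)+h^{2,0}(\mathcal{C})-h^{2,0}(S)+\langle\cB,\mathcal{C}\rangle.
\]
\end{proposition}

\begin{proof}
We work over $\CC$. The maps $(x,y)\mapsto(x,0)$ and $(x,y)\mapsto(0,y)$ induce commuting idempotent endomorphisms of the Hodge structure $H^2(\cB\times_S\mathcal{C})$. Their images are $H^2(\cB)$ and $H^2(\mathcal{C})$, and the image of their product is $H^2(S)$. We must show that their common kernel $H$ has $h^{2,0}=\langle\cB,\mathcal{C}\rangle$.

The idempotents also act on the Leray spectral sequence over $S$. By the K\"unneth formula, their common kernel is zero on the direct images $R^0$ and $R^1$. On $R^2$ it is the tensor product of the local systems $R^1$ of the two factors. So restriction to the fiber over $s$ is an isomorphism of Hodge structures
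\[
H\simeq\big(H^1(\cB_s)\otimes H^1(\mathcal{C}_s)\big)^\Gamma.
\]

Put $M_\sigma(\cB)=\Hom_\Gamma(U_\sigma,H^1(\cB_s,\CC)_\sigma)$. By the theorem of the fixed part \cite[\S4.1]{Del71}, the $\Gamma$-equivariant maps from $H^1(\cA_s)$ to $H^1(\cB_s)$ form a Hodge substructure of the space of all linear maps. Hence $M_\sigma(\cB)$ is bigraded. By Lemma~\ref{monodromy}, evaluation is an isomorphism of bigraded spaces
\begin{equation}\label{evaluation}
U_\sigma\otimes M_\sigma(\cB)\simeq H^1(\cB_s,\CC)_\sigma.
\end{equation}
The same holds for $\mathcal{C}$. Therefore
\[
H_\CC\simeq\bigoplus_\sigma(U_\sigma\otimes U_{\bar\sigma})^\Gamma\otimes M_\sigma(\cB)\otimes M_{\bar\sigma}(\mathcal{C}).
\]
The first factor is a line of type $(1,1)$. So we need the part of type $(1,-1)$ in $M_\sigma(\cB)\otimes M_{\bar\sigma}(\mathcal{C})$.

If $\sigma$ is $\tau$ or $\bar\tau$, then both types occur in $U_\sigma$ and in $U_{\bar\sigma}$. By \eqref{evaluation}, both multiplicity spaces have type $(0,0)$, and there is no contribution. Next suppose that $U_\sigma$ has type $(1,0)$. Then $M_\sigma(\cB)$ has types $(0,0)$ and $(-1,1)$, the first with dimension $w_\sigma(\cB)$. Likewise $M_{\bar\sigma}(\mathcal{C})$ has types $(1,-1)$ and $(0,0)$, the first with dimension $w_{\bar\sigma}(\mathcal{C})$. The contribution is $w_\sigma(\cB)w_{\bar\sigma}(\mathcal{C})$. If $U_\sigma$ has type $(0,1)$, we exchange the roles of the two factors and get the same answer.
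\end{proof}

\begin{corollary}\label{many}
For every $c$ there are smooth projective $\Ou$-schemes $\cY_1,\dots,\cY_c$ of the same relative dimension, greater than $3$, with geometrically connected fibers and with ample line bundles, such that the polarized schemes are isomorphic modulo $\varpi$ and the numbers $h^{2,0}(\cY_i)$ are pairwise distinct.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{families} to the lattices of Theorem~\ref{lattice theorem}. Consider the fiber products $\cB^j\times_S\cB'^{\,2c-j}$ for $0\leq j\leq2c$. Give them the product line bundles, twisted by one sufficiently ample bundle on $S$. Modulo $\varpi$ they do not depend on $j$.

Let $h(j)$ be their $h^{2,0}$, and put $\delta_\sigma=w_\sigma(\cB)-w_\sigma(\cB')$. Then $\delta_{\bar\sigma}=-\delta_\sigma$ and $\delta_\iota\neq0$. Proposition~\ref{hodge} gives
\begin{align*}
h(j+1)-2h(j)+h(j-1)&=\langle\cB,\cB\rangle-2\langle\cB,\cB'\rangle+\langle\cB',\cB'\rangle\\
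&=-\sum_{\sigma\in\Sigma}\delta_\sigma^2<0.
\end{align*}
So $h$ is a polynomial of degree two in $j$ and takes each value at most twice. Among the $2c+1$ schemes we can thus select $c$ with distinct $h^{2,0}$.
\end{proof}

\section{Main Theorem and consequences}

\subsection{Main Theorem}

It remains to descend to $\cO_K$ and to lower the dimension.

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the $\cY_i$ of Corollary~\ref{many}. Replace their line bundles by a common power which is very ample and has no higher cohomology on the special fiber. The modules of global sections are then free and commute with base change. Choose a basis of the sections modulo $\varpi$, and lift it to each $\cY_i$. This embeds all the $\cY_i$ in one $\PP^n_{\Ou}$, with the same reduction modulo $\varpi$.

They are thus $\Ou$-points of a finite type $\cO_K$-scheme $\mathcal{H}$, namely the open part of a Hilbert scheme which parametrizes smooth geometrically connected subschemes. Hodge numbers are locally constant on $\mathcal{H}_K$ \cite[Th\'eor\`eme 5.5]{Del68}. Hence those of the generic fiber are locally constant on $\mathcal{H}(\Ou)$ for the $p$-adic topology. By Greenberg's approximation theorem \cite{Gre66}, the points defined over the strict henselization of $\cO_K$ are dense in $\mathcal{H}(\Ou)$. So, without changing their reductions modulo $\varpi$ or their Hodge numbers, we may assume that the $\cY_i$ are defined over $\cO_{K'}$, where $K'/K$ is unramified of some finite degree $u$.

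Put $\cZ_i=\Res_{\cO_{K'}/\cO_K}\cY_i$. Since $\cO_{K'}$ is finite \'etale over $\cO_K$, these are smooth closed subschemes of the projective $\cO_K$-scheme $\Res_{\cO_{K'}/\cO_K}\PP^n$. They have the same reduction modulo $\varpi$. The geometric generic fiber of $\cZ_i$ is a product of $u$ conjugates of the generic fiber $Y_i$. Thus
\[
h^{2,0}(Z_i)=u\,h^{2,0}(Y_i)+\binom u2h^{1,0}(Y_i)^2.
\]
The number $h^{1,0}(Y_i)=b_1(Y_i)/2$ is independent of $i$, by smooth and proper base change. So the numbers $h^{2,0}(Z_i)$ are pairwise distinct.

Embed $\Res_{\cO_{K'}/\cO_K}\PP^n$ in a projective space. By Poonen's Bertini theorem \cite{Poo04}, there are hypersurfaces over $\kappa$, of arbitrarily large degrees, whose successive intersections with the common special fiber of the $\cZ_i$ are smooth and end in a threefold. Lift their equations to $\cO_K$, and let $\cX_i$ be the subscheme which the lifts cut out of $\cZ_i$. The $\cX_i$ are smooth of relative dimension $3$ and coincide modulo $\varpi$. Their canonical bundles are ample if the degrees are large. By the Lefschetz hyperplane theorem they have geometrically connected fibers, and $h^{2,0}(X_i)=h^{2,0}(Z_i)$.
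\end{proof}

\subsection{Which Hodge numbers are determined}

Here we follow the method of Kotschick--Schreieder \cite{KS13}. Let $\mathcal{P}_n$ be the $\Q$-vector space of polynomials $h=\sum_{0\leq i,j\leq n}h^{i,j}x^iy^j$ with $h^{i,j}=h^{j,i}=h^{n-i,n-j}$. For the Hodge polynomial of a variety, the Betti numbers are the coefficients of $h(x,x)$, and the $\chi(\Omega^i)$ are the coefficients of $h(x,-1)$. Put
\[
\Delta=(1+x)(1+y)(x-y)^2\in\mathcal{P}_3.
\]

\begin{lemma}\label{kernel}
For $n\geq3$, the polynomials $h\in\mathcal{P}_n$ with $h(x,x)=h(x,-1)=0$ form the subspace $\Delta\cdot\mathcal{P}_{n-3}$.
\end{lemma}

\begin{proof}
Such an $h$ is divisible by $1+y$, hence by $1+x$. It is divisible by $x-y$ with antisymmetric quotient, hence by $(x-y)^2$. The quotient $h/\Delta$ has degree at most $n-3$ in each variable and inherits the two symmetries. The other inclusion is clear.
\end{proof}

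\begin{proof}[Proof of Corollary~\ref{dichotomy}]
The ramified case follows from Theorem~\ref{main}. Let $K$ be unramified. By Lemma~\ref{kernel}, the Hodge polynomials of two lifts of one threefold differ by a multiple of $\Delta$. The multiplier is the difference of the two values of $h^{2,0}$. Since $2\leq p-2$, this difference vanishes by the theorem of Fontaine--Messing and Kato recalled in the introduction.
\end{proof}

\begin{corollary}\label{linear}
Let $K$ and $m$ be as in Theorem~\ref{main}, and let $n\geq3$. For a linear form $\varphi$ on $\mathcal{P}_n$, evaluated on the generic fibers of smooth projective $\cO_K$-schemes of relative dimension $n$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is a linear combination of the Betti numbers and the $\chi(\Omega^i)$;
\item the value of $\varphi$ depends only on the special fiber;
\item the value of $\varphi$ depends only on the reduction modulo $\pi^m$.
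\end{enumerate}
\end{corollary}

\begin{proof}
Only the implication from (3) to (1) needs proof. The Hodge polynomials of the threefolds $X_1,X_2$ of Theorem~\ref{main} differ by a nonzero multiple of $\Delta$. By \cite[Theorem 1]{KS13}, the space $\mathcal{P}_{n-3}$ is spanned by the Hodge polynomials of products of copies of $\PP^1$, $\PP^2$ and an elliptic curve. We may take these products to be smooth projective over $\cO_K$. Multiplying $\cX_1$ and $\cX_2$ by them, we see that $\varphi$ vanishes on $\Delta\cdot\mathcal{P}_{n-3}$. Now apply Lemma~\ref{kernel}.
\end{proof}

\begin{thebibliography}{MFK94}

\bibitem[Alm74]{Alm74} G.~Almkvist, \emph{The Grothendieck ring of the category of endomorphisms}, J. Algebra \textbf{28} (1974).

\bibitem[Ber75]{Ber75} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1974/75).

\bibitem[BO78]{BO78} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

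\bibitem[Bor66]{Bor66} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. \textbf{224} (1966).

\bibitem[CR81]{CR81} C.~Curtis and I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, 1981.

\bibitem[Del68]{Del68} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[FM87]{FM87} J.-M.~Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987).

\bibitem[Gre66]{Gre66} M.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ. Math. IH\'ES \textbf{31} (1966).

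\bibitem[HT01]{HT01} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Studies \textbf{151}, 2001.

\bibitem[Kat87]{K87} K.~Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[Katz73]{Kat73} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. \textbf{350}, 1973.

\bibitem[Katz81]{Kat81} N.~Katz, \emph{Serre--Tate local moduli}, in Lecture Notes in Math. \textbf{868}, 1981.

\bibitem[KS13]{KS13} D.~Kotschick and S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013).

\bibitem[Kot92]{Kot92} R.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[Li18]{Li18} S.~Li, \emph{An example of liftings with different Hodge numbers}, arXiv:1805.11697.

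\bibitem[Li22]{Li22} S.~Li, \emph{Integral $p$-adic Hodge filtrations in low dimension and ramification}, J. Eur. Math. Soc. \textbf{24} (2022), 3801--3827. Numbering as in arXiv:2002.00431.

\bibitem[Mes72]{Mes72} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. \textbf{264}, 1972.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[PR03]{PR03} G.~Pappas and M.~Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. \textbf{12} (2003).

\bibitem[Poo04]{Poo04} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004).

\bibitem[Yan26]{Yan26} Y.~Yang, \emph{Hodge and Hodge--Witt polygons under specialization}, arXiv:2610.05892.

\bibitem[Zin01]{Zin01} T.~Zink, \emph{On the slope filtration}, Duke Math. J. \textbf{109} (2001).

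\end{thebibliography}

\end{document}
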